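\documentclass[a4paper,10pt,leqno]{article}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{assumption}{Assumption (A)}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sE}{\mathsf{E}}
\DeclareMathOperator{\dv}{div}

\title{The sharp Sobolev threshold for singular Vlasov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Vlasov equations in dimension $d$ whose potential is smoother than the density by $\alpha$ derivatives. We prove that they are locally well-posed in the sense of Hadamard, for arbitrary data and with no loss of derivatives, in weighted Sobolev spaces of order $s>\frac{d+3}{2}-\alpha$. For Riesz interactions this exponent is optimal: norm inflation occurs at the threshold and below it. In particular the threshold for the Vlasov--Poisson system is $\frac{d-1}{2}$. The value $\alpha=0$ is allowed provided that the symbol of the interaction tends to zero, and this condition cannot be removed.
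\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Context and notations}

Let $\Omega$ be either $\T^d=\R^d/2\pi\mathbb{Z}^d$ or $\R^d$, with $d\geq1$. The model problem of this paper is the Vlasov--Riesz system
\begin{equation}\label{Riesz}
\left\{\begin{array}{l}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\\[2pt]
E=-\gamma\nabla_x(-\Delta_x)^{-\alpha/2}\rho,\qquad \rho=\int_{\R^d}f\,dv,\\[2pt]
f(0,x,v)=f^0(x,v),
\end{array}\right.
\end{equation}
for a real function $f$ of $t\geq0$ and $(x,v)\in\Omega\times\R^d$. The interaction is repulsive if $\gamma=1$ and attractive if $\gamma=-1$. On the torus the mean of $\rho$ is discarded. Our purpose is to find exactly how much Sobolev regularity is needed to solve this system.

We write $\jv=(1+|v|^2)^{1/2}$ and, for real $s$ and $r$,
\[
\norm{f}_{\cH^s_r}:=\norm{\jv^rf}_{H^s(\Omega\times\R^d)}.
\]
The Fourier transform is $\widehat u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$, and $(\xi,\eta)$ are the variables dual to $(x,v)$. We work with the more general system
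\begin{equation}\label{Syst}
\left\{\begin{array}{l}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\\[2pt]
E=-\nabla_xU*\rho,\\[2pt]
f(0,x,v)=f^0(x,v),
\end{array}\right.
\end{equation}
where $\nabla_xU*$ is the multiplier with symbol $i\xi\widehat U(\xi)$, and $\widehat U(-\xi)=\overline{\widehat U(\xi)}$.

\begin{assumption}
For some $\alpha\in[0,\frac{d+3}{2})$, the function $|\xi|^\alpha\widehat U(\xi)$ is bounded on $\{|\xi|\geq1\}$. If $\alpha=0$, then $\widehat U(\xi)\to0$ as $|\xi|\to\infty$. If $\Omega=\R^d$, then $|\xi|\widehat U(\xi)$ is square integrable on $\{|\xi|\leq1\}$.
\end{assumption}

The upper bound on $\alpha$ is harmless, since $\alpha$ can always be decreased. The symbol of \eqref{Riesz} satisfies (A) for $0<\alpha<\frac{d+3}2$ on $\T^d$, and for $0<\alpha<\frac d2+1$ on $\R^d$. We set
\begin{equation}
s_*:=\frac{d+3}{2}-\alpha>0.
\end{equation}

\begin{theorem}\label{MT}
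Assume (A), and let $s>s_*$, $r>d/2$ and $K>0$. There exists $T>0$ such that the following holds for all $f^0$ with $\norm{f^0}_{\cH^s_r}\leq K$.
\begin{enumerate}
\item[(i)] The system \eqref{Syst} has a solution with
\[
f\in\mathcal C([0,T],\cH^s_r),\qquad \rho\in L^2([0,T],H_x^{s+1/2}),
\]
and $f$ is the only solution in $L^\infty([0,T],\cH^s_r)$.
\item[(ii)] The map $f^0\mapsto(f,\rho)$ is continuous from this ball of $\cH^s_r$ into the spaces in (i). If $-1<\sigma<\min(1,s_*-1)$, then $f^0\mapsto f$ is Lipschitz on the ball for the norms of $\cH^\sigma_r$ and $\mathcal C([0,T],\cH^\sigma_r)$.
\item[(iii)] If $f^0\in\cH^m_r$ with $m>s$, then $f\in\mathcal C([0,T],\cH^m_r)$.
\end{enumerate}
\end{theorem}

We call a solution \emph{smooth} if it has compact support and belongs to $\mathcal C([0,T],\cH^m_r)$ for every $m$. By (iii), data in $\mathcal C_c^\infty$ give smooth solutions. The second result shows that $s_*$ cannot be lowered, or even reached.

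\begin{theorem}\label{IP}
Let $\gamma=\pm1$, $0<\alpha<\frac{d+3}2$, $r>d/2$ and $0<s\leq s_*$. If $\Omega=\R^d$, assume also that $\alpha<\frac d2+1$ and $s\geq\frac32-\alpha$. For every $\varepsilon>0$, there exist $\tau\in(0,\varepsilon)$ and a smooth solution of \eqref{Riesz} on $[0,\tau]$ such that
\[
\norm{f^0}_{\cH^s_r}\leq\varepsilon,\qquad \norm{f(\tau)}_{\cH^s_r}\geq\varepsilon^{-1}.
\]
If $\alpha<d$, this solution can be chosen non-negative.
\end{theorem}

On the torus and for $s>0$, the system \eqref{Riesz} is therefore well-posed in $\cH^s_r$ \emph{if and only if} $s>s_*$. The condition $r>d/2$ is needed for $\rho$ to be defined. The class of interactions is also the largest possible among bounded real symbols. Indeed, for $\alpha=0$ one may take $\sigma=1/2$ in Theorem \ref{MT}, and the resulting estimate fails as soon as $\widehat U$ does not tend to zero.

\begin{prop}\label{Nec}
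Let $\Omega=\T^d$ and let $\widehat U$ be real, bounded, and not tending to zero at infinity. There exists a non-negative $\mu\in\mathcal C_c^\infty(\R_v^d)$ for which the following statement is false, whatever $s,T,C>0$ and $r>d/2$: every $f^0\in\mathcal C^\infty_c$ close enough to $\mu$ in $\cH^s_r$ gives a solution of \eqref{Syst} on $[0,T]$ with
$\norm{f-\mu}_{L^\infty([0,T],\cH^{1/2}_r)}\leq C\norm{f^0-\mu}_{\cH^s_r}$.
\end{prop}

\begin{Rem}
Existence and uniqueness also hold at the threshold if the Sobolev space is replaced by the Besov space $B^{s_*}_{2,1}$; see Propositions \ref{Uniq} and \ref{Exist}. We do not know whether non-negative data suffice in Theorem \ref{IP} when $\alpha\geq d$, a case which only occurs for $d\leq2$.
\end{Rem}

For $\alpha=2$, \eqref{Riesz} is the Vlasov--Poisson system. Jeong and Tae \cite{JT} proved that it is well-posed on $\R^d$, $d\geq3$, for data in $H^s\cap L^1$ with compact support in $v$ when $s>\frac d2-\frac14$, and they asked whether this exponent is sharp. Tae \cite{Tae} extended their result to all dimensions and to the spaces $H^{s,p}$. Theorems \ref{MT} and \ref{IP} answer the question: the threshold is $\frac d2-\frac12$, on $\R^d$ for $d\geq3$ and on $\T^d$ for $d\geq2$. In the different scale of spaces built on $L^p_xL^\infty_v$, we refer to \cite{Ng} for well-posedness and to \cite{CJNT} for a discontinuity result.

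For $\alpha<1$ the field is less regular than the density, and the usual energy estimate loses derivatives. Choi and Jeong \cite{CJ} reached $\alpha>3/4$ by means of averaging lemmas. The whole range $\alpha>0$ was covered by Chaub \cite{Ch}, whose theorem is the starting point of this paper. It takes $f^0\in\cH^m_r$, with an integer $m>4+\frac d2+\lfloor\frac d2\rfloor$ and a weight $r>\max(d,2+\frac d2)$, and produces a unique solution with $f\in\mathcal C_t\cH^{m-1}_r$ and $\rho\in L^2_tH_x^m$. Theorem \ref{MT} removes this loss of one derivative, gains half a derivative on $\rho$ and adds continuous dependence. In dimension three, for instance, the condition $m\geq7$ becomes $s>3-\alpha$.

For $\widehat U=1$ one obtains the Vlasov--Dirac--Benney system. It is ill-posed around unstable equilibria \cite{BN,HKN,Ba}, and Proposition \ref{Nec} is a simple variant of these results. Han-Kwan and Rousset \cite{HKR} solved it under a Penrose stability condition. We do not consider such conditional results here.

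\subsection{Sketch of the proof}

Fix a smooth function $\chi:\R_+\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. In Sections 1 to 5, the letters $L,M,N$ denote dyadic numbers $1,2,4,\dots$. Let $\Delta_{\leq N}$ be the multiplier $\chi(|(\xi,\eta)|/N)$, let $\Delta_1=\Delta_{\leq1}$ and $\Delta_N=\Delta_{\leq N}-\Delta_{\leq N/2}$, and write $u_N=\Delta_Nu$. The same notation is used for functions of $x$ alone. Let $Q_R$ be the projection on the frequencies $|\eta|\leq R$. On a time interval $[0,T]$, always with $T\leq1$ unless otherwise stated, the key norm is
\begin{equation}\label{XN}
\norm{u}_{X_N}:=\norm{u}_{L^\infty_TL^2}+\sup_{R\geq1}\Big(\frac NR\Big)^{1/2}\norm{Q_Ru}_{L^2_TL^2}.
\end{equation}
For $q\in\{1,2\}$ we put
\[
\norm{u}_{B^\sigma_q}:=\big\lVert N^\sigma\norm{u_N}_{L^2}\big\rVert_{\ell^q_N},\qquad
\norm{u}_{X^\sigma_q}:=\big\lVert N^\sigma\norm{u_N}_{X_N}\big\rVert_{\ell^q_N},
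\]
so that $B^\sigma_2=H^\sigma$.

We regularize \eqref{Syst} by replacing $\widehat U$ with $\chi(|\xi|/n)\widehat U$. The force kernel is then bounded with all its derivatives, and the method of characteristics gives a global smooth solution $f^n$ for each $f^0\in\mathcal C_c^\infty$ (see \cite{BH}). Theorem \ref{MT} will follow from a uniform estimate.

\begin{theorem}\label{Unif}
Assume (A) and let $r>d/2$. For every $K>0$ there exists $T\in(0,1]$ such that, for all $n\geq1$ and all $f^0\in\mathcal C^\infty_c$ with $\norm{\jv^rf^0}_{B^{s_*}_1}\leq K$, the function $g=\jv^rf^n$ satisfies on $[0,T]$
\begin{equation}\label{unif}
\norm{g}_{X^\sigma_q}\leq C(K,\sigma)\norm{g(0)}_{B^\sigma_q},\qquad \sigma>-1,\quad q\in\{1,2\}.
\end{equation}
There is $K_0>0$ such that one can take $T=1$ for $K\leq K_0$.
\end{theorem}

The second term in \eqref{XN} expresses a gain of half a derivative in $x$ at low frequencies in $v$. This is the gain of the averaging lemma \cite{GLPS}, and we show that it persists under any Lipschitz force. By duality, a source that is smooth in $v$ may be rougher by half a derivative in $x$. The two gains together compensate the gradient in $E$. They replace the bound on the averaging operator $K_G$ which is used in \cite{HKR,Ch}. We obtain them with a multiplier borrowed from the commutator method of Jabin, Lin and Tadmor \cite{JLT} (see also \cite{AL,Zhu}), and we combine them as Kenig, Ponce and Vega \cite{KPV} combine smoothing estimates for the Schr\"odinger equation.

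The exponent $s_*$ is the one above which $\rho\in L^2_tH_x^{s+1/2}$ makes $E$ Lipschitz. For Theorem \ref{IP}, we focus particles on one point at many scales. This keeps the $\cH^{s_*}_r$ norm small, while the deformation accumulated along one trajectory stays of fixed size. A rescaling of time makes the deformation large, and it then stretches a small oscillating packet. The idea of combining a large deformation with a high frequency perturbation is due to Bourgain and Li \cite{BL} for the Euler equations. The remaining range $s<\frac32-\alpha$ is obtained by rescaling a growing mode, as in \cite{HKN}.

Theorem \ref{Unif} is proved in Sections 2 to 4, and Theorem \ref{MT} in Section 5. Section 6 contains the proofs of Theorem \ref{IP} and Proposition \ref{Nec}.

\section{Beginning of the proof of Theorem \ref{Unif}}

\subsection{Preliminary lemmas}

We take $g=\jv^rf$ as the unknown. Let
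\[
b=\frac{rv}{\jv^2},\qquad D=\nabla_v-b,\qquad \cT_E=\partial_t+v\cdot\nabla_x+E\cdot\nabla_v,\qquad \cL_E=\partial_t+v\cdot\nabla_x+E\cdot D,
\]
so that $\cL_E(\jv^rf)=\jv^r\cT_Ef$. With the notations
\[
\rho[u]=\int_{\R^d}\jv^{-r}u\,dv,\qquad \sE(\varrho)=-\nabla_xU*\varrho,
\]
the system reads $\cL_Eg=0$, $E=\sE(\rho[g])$. Implicit constants may depend on $d$, $r$, $\alpha$ and the regularity indices. They depend on $U$ only through an upper bound for $|\widehat U|$, and are thus uniform for the regularized systems.

We use freely Bernstein's inequalities, Schur's test for dyadic sums, and the following standard facts \cite[Chapter 2]{BCD}. For $F=F(x)$, $2\leq p\leq\infty$ and $j\geq0$,
\begin{gather}
\norm{[\Delta_N,F]u}_{L^2}\lesssim N^{-1}\norm{\nabla F}_{L^\infty}\norm{u}_{L^2},\label{com}\\
\norm{\Delta_N(bu_L)}_{L^p_xL^2_v}\lesssim\min(N/L,L/N)^j\norm{u_L}_{L^p_xL^2_v}.\label{multb}
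\end{gather}
The second one holds because $\norm{b_M}_{L^\infty}\lesssim M^{-j}$, and only $M\gtrsim\max(N,L)$ contribute when $N$ and $L$ are far apart. We write $u^\flat=(u,bu)$. Splitting the sum over $N$ at the optimal place also gives
\begin{equation}\label{interp}
\norm{u}_{X^{\theta\sigma_0+(1-\theta)\sigma_1}_1}\lesssim\norm{u}_{X^{\sigma_0}_2}^\theta\norm{u}_{X^{\sigma_1}_2}^{1-\theta},\qquad \sigma_0<\sigma_1,\quad 0<\theta<1.
\end{equation}

\begin{definition}
Sources are measured by
\[
\norm{S}_{Y_N}:=\sup\Big\{\Big|\int_0^T\langle S,u\rangle_{L^2}\,dt\Big|:\norm{u}_{X_N}\leq1\Big\},\qquad
\norm{S}_{Y^\sigma_q}:=\big\lVert N^\sigma\norm{S_N}_{Y_N}\big\rVert_{\ell^q_N},
\]
and densities by
\[
\norm{\varrho}_{\cR^\sigma_q}:=\big\lVert M^{\sigma+1/2}\norm{\varrho_M}_{L^2_TL^2_x}\big\rVert_{\ell^q_M}.
\]
\end{definition}

Directly from \eqref{XN},
\begin{equation}\label{Ybound}
\norm{S}_{Y_N}\leq\norm{S}_{L^1_TL^2},\qquad \norm{Q_RS}_{Y_N}\leq(R/N)^{1/2}\norm{S}_{L^2_TL^2}\quad(R\geq1).
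\end{equation}

\begin{lemma}\label{Prod}
If $F=F(t,x)$ is a vector field, then
\begin{gather}
\norm{\Delta_N(F\cdot(Du)_L)}_{L^2}\lesssim\min(N,L)\,\norm{\,|F|\,u^\flat_L}_{L^2},\label{prod1}\\
\norm{\Delta_N(F\cdot(Du)_L)}_{Y_N}\lesssim\min(N,L)\,\min(T,L/N)^{1/2}\,\norm{\,|F|\,u^\flat_L}_{L^2_TL^2}.\label{prod2}
\end{gather}
\end{lemma}
\begin{proof}
We have $F\cdot(Du)_L=\nabla_v\cdot(Fu_L)-F\cdot(bu)_L$, and both products have their spectrum in $\{|\eta|\leq2L\}$. This gives \eqref{prod1}, and \eqref{prod2} follows from \eqref{Ybound}.
\end{proof}

For $M\geq2$ let $\kappa_M=\sup_{|\xi|\geq M/2}|\xi|^\alpha|\widehat U(\xi)|$, and let $\kappa_1=1$. This sequence is bounded, and (A) gives
\begin{equation}\label{field}
\norm{\sE(\varrho)_1}_{L^\infty_x}\lesssim\norm{\varrho_1}_{L^2_x},\qquad
\norm{\sE(\varrho)_M}_{L^2_x}\lesssim\kappa_MM^{1-\alpha}\norm{\varrho_M}_{L^2_x}\quad(M\geq2).
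\end{equation}

\begin{lemma}\label{Dens}
For every $\sigma\in\R$,
\[
\norm{\rho[u]}_{\cR^\sigma_q}\lesssim\norm{u}_{X^\sigma_q},\qquad
\norm{\sE(\varrho)}_{L^2_TW^{1,\infty}_x}\lesssim\norm{\varrho}_{\cR^{s_*}_1}.
\]
\end{lemma}
\begin{proof}
Since $r>d/2$, the function $\jv^{-r}$ belongs to $H^j(\R^d)$ for every $j$. A dyadic decomposition in $\eta$ therefore gives
\[
\norm{\rho[u_L]}_{L^2_TL^2_x}\lesssim\sum_{R\text{ dyadic}}R^{-1}\norm{Q_Ru_L}_{L^2_TL^2}\lesssim L^{-1/2}\norm{u_L}_{X_L}.
\]
The function $\Delta_M\rho[u_L]$ vanishes if $M>4L$. If $M\leq L/8$, it only involves frequencies $|\eta|\geq L/4$, so its norm in $L^2_TL^2_x$ is $O(L^{-j}\norm{u_L}_{X_L})$ for every $j$. Summation yields the first bound. The second one follows from \eqref{field} and Bernstein's inequality, because $1+\frac d2+1-\alpha=s_*+\frac12$.
\end{proof}

\subsection{Setting up the bootstrap}

The estimates will be controlled by the Lipschitz norm of $E$ and by one norm of $g$.

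\begin{definition}
We say that $\beta$ is \emph{admissible} if $\beta>0$ and $\frac32-\alpha\leq\beta\leq s_*$. We then define $p\in[2,\infty]$ by $d/p=\beta+\alpha-\frac32$, and
\[
\norm{g}_{Z^\beta}:=\sum_LL^\beta\big(\norm{g_L}_{L^\infty_TL^p_xL^2_v}+\norm{g_L}_{L^\infty_TL^2}\big).
\]
\end{definition}

The value $\beta=s_*$, for which $p=2$, is enough for Theorems \ref{MT} and \ref{Unif}. The other values are used in Section \ref{packet}. By Bernstein's inequality,
\begin{equation}\label{Zemb}
\norm{g}_{Z^\beta}\lesssim\norm{g}_{Z^{s_*}}\lesssim\min\big(\norm{g}_{X^{s_*}_1},\norm{g}_{L^\infty_TH^s}\big),\qquad s>s_*.
\end{equation}
The small parameter of the argument is
\[
\omega(T):=T^{1/2}+\sup_{L\leq M}\kappa_M\Big(\frac LM\Big)^\alpha\min\Big(1,\frac{TM}L\Big)^{1/2}.
\]
It is non-decreasing and tends to $0$ as $T\to0$. Indeed, $\omega(T)\lesssim T^{\min(\alpha,1/2)}$ if $\alpha>0$. If $\alpha=0$, the supremum is at most $\sup_M\kappa_M\min(1,TM)^{1/2}$, and $\kappa_M\to0$.

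\begin{prop}\label{Apriori}
Let $\beta$ be admissible, and assume that $\norm{E}_{L^2_TW^{1,\infty}_x}\leq A$ and $\norm{g}_{Z^\beta}\leq B$.
\begin{enumerate}
\item[(i)] If $g$ is a smooth solution of $\cL_Eg=0$, $E=\sE(\rho[g])$, and if $\sigma>-1$, then
\[
\norm{g}_{X^\sigma_q}\leq C\norm{g(0)}_{B^\sigma_q}.
\]
\item[(ii)] If $-1<\sigma<\min(1,\beta-1)$ and $u\in L^\infty_TL^2\cap X^\sigma_2$ solves $\cL_Eu=-\sE(\rho[u]+\varrho)\cdot Dg$, then
\[
\norm{u}_{X^\sigma_2}\leq C\big(\norm{u(0)}_{H^\sigma}+B\norm{\varrho}_{\cR^\sigma_2}\big).
\]
\end{enumerate}
Here $C$ is a non-decreasing function of $A$ and $B$, independent of $T\leq1$. There is $c>0$, depending on $\sigma$ and $\beta$, such that $C$ can be taken independent of $A$ and $B$ when $\omega(T)(1+A+B)\leq c$.
\end{prop}

The next section is devoted to the proof of this proposition.

\section{Estimates of the density term}

\subsection{Smoothing at a fixed frequency}

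\begin{lemma}\label{Smooth}
Assume that $\norm{E}_{L^1_TW^{1,\infty}_x}\lesssim1$. Let $u\in L^\infty_TL^2$ have its spectrum in the support of the symbol of $\Delta_N$, and suppose that $\cT_Eu=S\in L^1_TL^2$. Then $u\in\mathcal C([0,T],L^2)$ and
\[
\norm{u}_{X_N}\lesssim\norm{u(0)}_{L^2}+\norm{S}_{Y_N}.
\]
\end{lemma}
\begin{proof}
Because of the spectral localization, $\norm{u}_{X_N}$ is finite, and $\partial_t\widehat u-\xi\cdot\nabla_\eta\widehat u$ belongs to $L^1_TL^2$. Hence $t\mapsto\widehat u(t,\xi,\eta-t\xi)$ is absolutely continuous in $L^2$, which justifies the identities below. The energy identity gives
\begin{equation}\label{energy}
\norm{u}_{L^\infty_TL^2}^2\leq\norm{u(0)}_{L^2}^2+2\norm{S}_{Y_N}\norm{u}_{X_N}.
\end{equation}
If $R>N/4$, the second term of \eqref{XN} is at most $2\norm{u}_{L^\infty_TL^2}$. Let then $1\leq R\leq N/4$, and let $\mathcal M$ be the self-adjoint multiplier with symbol
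\[
m(\xi,\eta)=\frac{\xi\cdot a(\eta)}N,\qquad a(\eta)=\frac{\eta}{(R^2+|\eta|^2)^{1/2}}.
\]
We have $|m|\leq2$ on the spectrum of $u$, so $\norm{\mathcal Mu}_{X_N}\leq2\norm{u}_{X_N}$. If $\mathcal P$ denotes the multiplier with symbol $\xi\cdot\nabla_\eta m$, then
\begin{equation}\label{morawetz}
\frac d{dt}\langle\mathcal Mu,u\rangle+\langle\mathcal Pu,u\rangle=-\langle[\mathcal M,E\cdot\nabla_v]u,u\rangle+2\langle S,\mathcal Mu\rangle.
\end{equation}
By the Cauchy--Schwarz inequality,
\[
\xi\cdot\nabla_\eta m=\frac{|\xi|^2(R^2+|\eta|^2)-(\xi\cdot\eta)^2}{N(R^2+|\eta|^2)^{3/2}}\geq\frac{|\xi|^2R^2}{N(R^2+|\eta|^2)^{3/2}}.
\]
On the spectrum of $Q_Ru$ we have $|\xi|\geq N/4$, and so $\langle\mathcal Pu,u\rangle\gtrsim(N/R)\norm{Q_Ru}_{L^2}^2$. Since $m$ is linear in $\xi$ and $E$ does not depend on $v$, the commutator is explicit:
\[
[\mathcal M,E\cdot\nabla_v]u=-\frac iN\sum_{j=1}^d\partial_{x_j}E\cdot\nabla_v\,a_j(-i\nabla_v)u.
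\]
Its $L^2$ norm is $O(\norm{\nabla E}_{L^\infty}\norm{u}_{L^2})$, uniformly in $R$ and $N$. Integrating \eqref{morawetz} in time, we find
\[
\frac NR\norm{Q_Ru}_{L^2_TL^2}^2\lesssim\norm{u}_{L^\infty_TL^2}^2+\norm{S}_{Y_N}\norm{u}_{X_N}.
\]
We take the supremum over $R$ and conclude with \eqref{energy} and Young's inequality.
\end{proof}

\subsection{Summing over the frequencies}

We single out the interactions in which the field carries the high frequency:
\[
\Pi(F,u):=\sum_{16L\leq M}F_M\cdot(Du)_L.
\]
Inspection of the spectra shows that $\Delta_N(F_M\cdot(Du)_L)$ can be non-zero only if
\begin{equation}\label{spectra}
M/4\leq N\leq4M\quad\text{when }L\leq M/16,\qquad\qquad N\leq32L\quad\text{when }L\geq M/8.
\end{equation}

\begin{lemma}\label{Lin}
Let $\sigma>-1$ and $\norm{E}_{L^2_TW^{1,\infty}_x}\leq A$. Let $u\in L^\infty_TL^2\cap X^\sigma_q$ solve $\cL_Eu=S$, where $S_N\in L^1_TL^2$ for each $N$. Then each $u_N$ is continuous in time with values in $L^2$, and
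\begin{equation}\label{lin}
\norm{u}_{X^\sigma_q}\leq C\big(\norm{u(0)}_{B^\sigma_q}+\norm{S-\Pi(E,u)}_{Y^\sigma_q}\big).
\end{equation}
If $\sigma<1$, the term $\Pi(E,u)$ may be omitted. The constant $C$ is a non-decreasing function of $A$, and can be taken independent of $A$ when $T^{1/2}(1+A)$ is small enough.
\end{lemma}
\begin{proof}
Let $E'=\sum_{M\leq N/16}E_M$. In $\Delta_N(E'\cdot Du)$, only the blocks $(Du)_L$ with $N/4\leq L\leq4N$ contribute, and none of these interactions belongs to $\Pi(E,u)$. Applying $\Delta_N$ to the equation, we obtain
\[
\cT_{E'}u_N=\Delta_N\big(S-\Pi(E,u)\big)-I_N-J_N,
\]
where
\[
I_N=[\Delta_N,v\cdot\nabla_x]u+[\Delta_N,E']\cdot\nabla_vu-\Delta_N(E'\cdot bu),\qquad
J_N=\sum_{M\geq N/8}\ \sum_{L\geq M/8}\Delta_N(E_M\cdot(Du)_L).
\]
The first commutator is a bounded multiplier supported at frequency $N$. Together with \eqref{com}, this gives
\[
\norm{I_N}_{L^2}\lesssim(1+\norm{E}_{W^{1,\infty}})\sum_{N/4\leq L\leq4N}\norm{u^\flat_L}_{L^2}.
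\]
The non-zero terms of $J_N$ satisfy $L\lesssim M+N\lesssim M$. As $\norm{E_M}_{L^\infty}\lesssim M^{-1}\norm{E}_{W^{1,\infty}}$, we deduce from \eqref{prod1} and \eqref{spectra} that
\[
\norm{J_N}_{L^2}\lesssim\norm{E}_{W^{1,\infty}}\sum_{L\geq N/32}\frac NL\norm{u^\flat_L}_{L^2}.
\]
Since $\sigma>-1$, Schur's test and \eqref{multb} yield
\[
\big\lVert N^\sigma\norm{I_N+J_N}_{L^1_TL^2}\big\rVert_{\ell^q_N}\lesssim T^{1/2}(1+A)\norm{u}_{X^\sigma_q}.
\]
When $T^{1/2}(1+A)$ is small, we apply Lemma \ref{Smooth} to each $u_N$ and absorb this term, which proves \eqref{lin}. Moreover
\[
\norm{\Delta_N\Pi(E,u)}_{L^2}\lesssim\norm{E}_{W^{1,\infty}}\sum_{L\leq N}\frac LN\norm{u^\flat_L}_{L^2},
\]
so $\Pi(E,u)$ is absorbed in the same way if $\sigma<1$.

For a general $T\leq1$, we cut $[0,T]$ into a number of short intervals that depends only on $A$, and iterate. This is legitimate because the $X$ norm is subadditive with respect to the time interval and controls the $B^\sigma_q$ norm at every time, while the $Y$ norm decreases under restriction.
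\end{proof}

\subsection{The action of the self-consistent field}

\begin{lemma}\label{Bil}
Let $\beta$ be admissible. For every $\sigma\in\R$,
\begin{equation}\label{bil1}
\norm{\Pi(\sE(\varrho),g)}_{Y^\sigma_q}\lesssim\omega(T)\norm{g}_{Z^\beta}\norm{\varrho}_{\cR^\sigma_q}.
\end{equation}
If $-1<\sigma<\beta-1$, then also
\begin{equation}\label{bil2}
\norm{\sE(\varrho)\cdot Dg}_{Y^\sigma_q}\lesssim\omega(T)\norm{g}_{Z^\beta}\norm{\varrho}_{\cR^\sigma_q}.
\end{equation}
\end{lemma}
\begin{proof}
Put $F=\sE(\varrho)$ and
\[
c_M=M^{\sigma+1/2}\norm{\varrho_M}_{L^2_TL^2_x},\qquad
z_L=L^\beta\big(\norm{g^\flat_L}_{L^\infty_TL^p_xL^2_v}+\norm{g^\flat_L}_{L^\infty_TL^2}\big).
\]
By \eqref{multb}, $\sum_Lz_L\lesssim\norm{g}_{Z^\beta}$. We use H\"older's inequality in $x$, Bernstein's inequality on the factor of lower frequency, and \eqref{field}. This gives
\begin{equation}\label{holder}
\norm{\,|F_M|\,g^\flat_L}_{L^2_TL^2}\lesssim\kappa_MM^{\frac12-\alpha-\sigma}\min(M,L)^{d/p}L^{-\beta}c_Mz_L.
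\end{equation}
For $M=1$ the same bound is obtained by placing $F_1$ in $L^\infty_x$ and $g^\flat_L$ in $L^2$.

Suppose that $L\leq M/16$, so that $N\sim M$. Since $d/p-\beta=\alpha-\frac32$, \eqref{prod2} and \eqref{holder} give
\[
N^\sigma\norm{\Delta_N(F_M\cdot(Dg)_L)}_{Y_N}\lesssim\kappa_M\Big(\frac LM\Big)^{\alpha-\frac12}\min\Big(T,\frac LM\Big)^{1/2}c_Mz_L\leq\omega(T)c_Mz_L.
\]
Summing over $L$ and taking the $\ell^q$ norm, we get \eqref{bil1}.

Suppose now that $L\geq M/8$, so that $N\leq32L$. Since $\frac12-\alpha+d/p=\beta-1$, the same two inequalities give
\[
N^\sigma\norm{\Delta_N(F_M\cdot(Dg)_L)}_{Y_N}\lesssim T^{1/2}\Big(\frac NL\Big)^{1+\sigma}\Big(\frac ML\Big)^{\beta-1-\sigma}c_Mz_L.
\]
If $-1<\sigma<\beta-1$, both exponents are positive. The sum over $N$, $M$ and $L$ is then $O(T^{1/2}\norm{c}_{\ell^\infty}\norm{z}_{\ell^1})$, and \eqref{bil2} follows.
\end{proof}

\subsection{Conclusion of the estimates}

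\begin{proof}[Proof of Proposition \ref{Apriori}]
Assume first that $\omega(T)(1+A+B)$ is small. In case (i), Lemma \ref{Lin}, \eqref{bil1} and Lemma \ref{Dens} give
\[
\norm{g}_{X^\sigma_q}\lesssim\norm{g(0)}_{B^\sigma_q}+\omega(T)B\norm{g}_{X^\sigma_q}.
\]
In case (ii) we use Lemma \ref{Lin} without $\Pi$, together with \eqref{bil2}, and find
\[
\norm{u}_{X^\sigma_2}\lesssim\norm{u(0)}_{H^\sigma}+\omega(T)B\big(\norm{u}_{X^\sigma_2}+\norm{\varrho}_{\cR^\sigma_2}\big).
\]
In both cases the $X$ norm is finite and can be absorbed. Since $\omega(T)\to0$ as $T\to0$, the general case follows by subdividing $[0,T]$ as in Lemma \ref{Lin}.
\end{proof}

\section{End of the proof of Theorem \ref{Unif}}

Let $\Lambda(t)$ be the norm of $g=\jv^rf^n$ in $X^{s_*}_1$ on the interval $[0,t]$. Since $g$ is smooth, $\Lambda$ is continuous and $\Lambda(0)\leq K$. By Lemma \ref{Dens} and \eqref{Zemb}, Proposition \ref{Apriori} applies on $[0,t]$ with $\beta=s_*$ and $A+B\leq C'\Lambda(t)$.

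Let $c$ and $C_0\geq1$ be the constants, independent of $A$ and $B$, given by that proposition for $(\sigma,q)=(s_*,1)$. Choose $T$ such that
\[
\omega(T)(1+2C'C_0K)\leq c.
\]
For $t\leq T$, the bound $\Lambda(t)\leq2C_0K$ then implies $\Lambda(t)\leq C_0K$. By continuity, $\Lambda(T)\leq C_0K$.

For small data we use the other form of the proposition. There is a constant $C_0'\geq1$ such that, for $t\leq1$, the bound $\Lambda(t)\leq1$ implies $\Lambda(t)\leq C_0'K$. Hence $\Lambda(1)\leq1$ if $K\leq K_0:=1/(2C_0')$.

In both situations $A$ and $B$ are bounded in terms of $K$, uniformly in $n$. One more application of Proposition \ref{Apriori}(i) gives \eqref{unif}. \qed

\section{Solutions for the limit problem}

\subsection{Uniqueness of the solution}

\begin{prop}\label{Uniq}
Let $g\in X^{s_*}_1$ and $\tilde g\in Z^{s_*}$ be two solutions on $[0,T]$, and let $-1<\sigma<\min(1,s_*-1)$. Then
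\begin{equation}\label{lip}
\norm{\tilde g-g}_{X^\sigma_2}\leq C\norm{\tilde g(0)-g(0)}_{H^\sigma},
\end{equation}
where $C$ is a non-decreasing function of $\norm{g}_{X^{s_*}_1}$ and $\norm{\tilde g}_{Z^{s_*}}$.
\end{prop}
\begin{proof}
Both fields are bounded by \eqref{field}, so the equations make sense. Let $E$ be the field of $g$, which lies in $L^2_TW^{1,\infty}_x$ by Lemma \ref{Dens}. The difference $u=\tilde g-g$ solves $\cL_Eu=-\sE(\rho[u])\cdot D\tilde g$. Since $\norm{u_N}_{X_N}\leq2N^{1/2}\norm{u_N}_{L^\infty_TL^2}$, we have $u\in X_1^{s_*-1/2}\subset X^\sigma_2$. It remains to apply Proposition \ref{Apriori}(ii) with $\varrho=0$.
\end{proof}

\subsection{Existence of the solution}

\begin{prop}\label{Exist}
Let $K$ and $T$ be as in Theorem \ref{Unif}, and let $\norm{g^0}_{B^{s_*}_1}<K$. There is a solution $g$ on $[0,T]$ with initial value $g^0$. For all $\sigma>-1$ and $q\in\{1,2\}$ such that $g^0\in B^\sigma_q$, it satisfies \eqref{unif} and belongs to $\mathcal C([0,T],B^\sigma_q)$.
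\end{prop}
\begin{proof}
By mollification and truncation, we choose $g^{0,n}\in\mathcal C^\infty_c$ converging to $g^0$ in every space $B^\sigma_q$ that contains $g^0$. Let $g^n$ be the solution of the $n$-th regularized system with this initial value, and let $E^n$ be its field. By Theorem \ref{Unif} and Lemma \ref{Dens}, $g^n$ is bounded in $L^\infty_TH^{s_*}$ and $E^n$ in $L^2_TW_x^{1,\infty}$. Thus $\partial_tg^n$ is bounded in $L^2_TH^{-1}_{\rm loc}$.

Since $s_*>0$, a subsequence converges to some $g$ in $\mathcal C([0,T],L^2_{\rm loc})$, and weakly-$*$ in $L^\infty_TL^2$. Then $\rho[g^n]\rightharpoonup\rho[g]$ in $L^2_TL^2_x$, and $E^n\rightharpoonup\sE(\rho[g])$ weakly-$*$ in $L^2_TL^\infty_x$. We can therefore pass to the limit in the equation, and \eqref{unif} is preserved by lower semicontinuity. Finally each $g_N$ is continuous in time, and the finiteness of $\norm{g}_{X^\sigma_q}$ shows that $\sum_Ng_N$ converges in $\mathcal C([0,T],B^\sigma_q)$.
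\end{proof}

For $s>s_*$ we have $H^s\subset B^{s_*}_1$ and $L^\infty_TH^s\subset Z^{s_*}$. Propositions \ref{Uniq} and \ref{Exist}, together with Lemma \ref{Dens}, therefore prove Theorem \ref{MT} except for the continuity in (ii).

\subsection{Continuity of the flow}

We use the argument of Bona and Smith \cite{BS}. Fix $\sigma$ as in Proposition \ref{Uniq}. Let $g$ and $g^{(N)}$ be the solutions with data $g^0$ and $\Delta_{\leq N}g^0$, where $\norm{g^0}_{H^s}\leq K$. By \eqref{unif} and \eqref{lip},
\begin{align*}
N^s\norm{g_N}_{X_N}&\leq N^{-1}\norm{g^{(N)}}_{X^{s+1}_2}+N^{s-\sigma}\norm{g-g^{(N)}}_{X^\sigma_2}\\
&\lesssim N^{-1}\norm{\Delta_{\leq N}g^0}_{H^{s+1}}+N^{s-\sigma}\norm{g^0-\Delta_{\leq N}g^0}_{H^\sigma}=:e_N(g^0).
\end{align*}
Each $e_N$ is a seminorm, and Schur's test gives $\norm{e_N(g^0)}_{\ell^2_N}\lesssim\norm{g^0}_{H^s}$. If a sequence of data converges in $H^s$, the high frequency tails of the solutions are thus uniformly small in $X^s_2$. Each dyadic block converges by \eqref{lip}. Hence the solutions converge in $X^s_2$, and their densities converge in $L^2_TH^{s+1/2}_x$ by Lemma \ref{Dens}. This completes the proof of Theorem \ref{MT}. \qed

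\section{Optimality}

In Sections \ref{strain} and \ref{packet} we work with \eqref{Riesz}, under the hypotheses of Theorem \ref{IP}. We denote by $\Phi_{t,t'}=(X_{t,t'},V_{t,t'})$ the measure preserving flow of $(v,E)$ from time $t'$ to time $t$. A function is \emph{even} if it is invariant under $(x,v)\mapsto(-x,-v)$. By uniqueness, even data give even solutions. For these $E(t,0)=0$, so the origin of phase space is fixed by the flow.

\subsection{Accumulating deformation on one trajectory}\label{strain}

\begin{prop}\label{Strain}
There exist $c,C,\delta_0>0$ such that, for all $\delta\in(0,\delta_0]$ and $\varepsilon'>0$, there is an even smooth solution of \eqref{Riesz} on $[0,1]$ with
\[
\sup_{[0,1]}\norm{f}_{\cH^{s_*}_r}\leq\varepsilon',\qquad \norm{E}_{L^2([0,1],W^{1,\infty}_x)}\leq C\delta,\qquad \Big|\int_0^1\dv E(t,0)\,dt\Big|\geq c\delta.
\]
If $\alpha<d$, then $f^0\geq0$ and $f^0(0,0)>0$.
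\end{prop}

In this subsection $T=1$. Consider the linear form
\[
\ell(\varrho):=\gamma\int_0^1\dv\sE(\varrho)(t,0)\,dt=(2\pi)^{-d}\int_0^1\!\!\int|\xi|^{2-\alpha}\widehat\varrho(t,\xi)\,d\xi\,dt,
\]
where on the torus $d\xi$ is the counting measure on $\mathbb Z^d\setminus\{0\}$. By Lemma \ref{Dens},
\begin{equation}\label{ell}
|\ell(\rho[u])|\lesssim\norm{u}_{X^{s_*}_1}.
\end{equation}

Let $\mu$ be the convolution with itself of a non-zero, non-negative, even function in $\mathcal C^\infty_c(\{|v|<1/2\})$. Put $\psi=\mu$ if $\alpha<d$, and $\psi=-\Delta\mu$ otherwise. In both cases $\widehat\mu\geq0$ and $\widehat\psi\geq0$. Set $\sigma_1=s_*+1$, and fix
\[
\sigma_0\in(-1,\min(1,s_*-1)),\qquad\text{with }\sigma_0>\tfrac{1-d}2\text{ if }\alpha<d.
\]
This is possible, since $s_*-1>\frac{1-d}2$ exactly when $\alpha<d$. With these choices $|\xi|^{\sigma_i-1/2}\widehat\psi\in L^2(\R^d)$ for $i=0,1$, and therefore
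\begin{equation}\label{psi}
\norm{\psi(N\cdot)}_{H^{\sigma_i-1/2}(\Omega)}\lesssim N^{\sigma_i-\frac{d+1}2}.
\end{equation}
The next lemma describes a family of particles aimed at the point $x=0$ at all times.

\begin{lemma}\label{Block}
There exist $A_0,C_1,c_0>0$ with the following property. Let $E$ and all its $x$-derivatives be bounded and continuous, with $\norm{E}_{L^2_TW^{1,\infty}_x}\leq A_0$. Define
\[
S^N(x,v)=N^{\alpha-1}\psi(Nx)\mu(v),\qquad H^N(t)=\jv^r\int_0^1S^N\circ\Phi_{t',t}\,dt'.
\]
Then $\cL_EH^N=0$. For $N$ large enough, depending on $E$,
\begin{equation}\label{blocknorm}
\norm{H^N}_{X^{\sigma_i}_2}\leq C_1N^{\sigma_i-s_*}\quad(i=0,1),\qquad \norm{H^N}_{X^{s_*}_1}\leq C_1.
\end{equation}
Moreover $\ell(\rho[H^N])\to c_0$ as $N\to\infty$.
\end{lemma}
\begin{proof}
The function $\jv^{-r}H^N$ is constant along the flow, so $\cL_EH^N=0$.

\emph{The norms.} Decompose the Schwartz function $\jv^r\mu$ dyadically in $\eta$, and apply the second bound of \eqref{Ybound} to each piece. With \eqref{psi}, this gives
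\[
\norm{\jv^rS^N}_{Y^{\sigma_i}_2}\lesssim N^{\alpha-1}\norm{\psi(N\cdot)}_{H^{\sigma_i-1/2}}\lesssim N^{\sigma_i-s_*}.
\]
The function $y(t)=\jv^r\int_t^1S^N\circ\Phi_{t',t}\,dt'$ satisfies
\[
\cL_Ey=-\jv^rS^N,\qquad y(1)=0,\qquad y(0)=H^N(0).
\]
After the change of variables $(t,v)\mapsto(1-t,-v)$, Lemma \ref{Lin} applies to $y$ and gives $\norm{y}_{X^{\sigma_0}_2}\lesssim N^{\sigma_0-s_*}$. Since $\norm{E_M}_{L^\infty}$ decays faster than any power of $M$, we have $\norm{\Pi(E,y)}_{Y^{\sigma_1}_2}\leq C_E\norm{y}_{X^{\sigma_0}_2}$, which is at most $1$ for large $N$. Hence Lemma \ref{Lin} also gives $\norm{y}_{X^{\sigma_1}_2}\lesssim N$, with a constant independent of $E$. This bounds $H^N(0)$ in $H^{\sigma_0}$ and $H^{\sigma_1}$. The same two steps, applied forward in time to $H^N$, prove the first part of \eqref{blocknorm}. The second part follows from \eqref{interp}.

\emph{The limit.} Since the flow preserves the measure,
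\[
\widehat{\rho[H^N]}(t,\xi)=\int_0^1\!\!\iint e^{-i\xi\cdot X_{t,t'}(x,v)}S^N(x,v)\,dx\,dv\,dt'.
\]
We lift $X$ to $\R^d$, replace $\xi$ by $N\xi$ and $x$ by $x/N$, and write $t=t'+\theta/N$. All powers of $N$ cancel, and
\[
\ell(\rho[H^N])=(2\pi)^{-d}\int_0^1\!\int_{-Nt'}^{N(1-t')}\!\!\int|\xi|^{2-\alpha}\,\mathcal I_N(t',\theta,\xi)\,d\xi\,d\theta\,dt',
\]
where
\[
\mathcal I_N=\iint e^{-i\xi\cdot P_N(x,v)}\psi(x)\mu(v)\,dx\,dv,\qquad P_N(x,v)=NX_{t'+\theta/N,t'}(x/N,v).
\]
On the torus, $d\xi$ now means $N^{-d}$ times the counting measure on $N^{-1}\mathbb Z^d\setminus\{0\}$. From the identity
\[
X_{t,t'}(x,v)=x+(t-t')v+\int_{t'}^t(t-t'')E(t'',X_{t'',t'}(x,v))\,dt''
\]
we see that $P_N\to x+\theta v$ uniformly for bounded $\theta$. If $A_0$ is small, the same identity gives
\[
|\partial_xP_N-\mathrm{Id}|\leq\tfrac12,\qquad|\partial_vP_N-\theta\,\mathrm{Id}|\leq\tfrac12|\theta|,\qquad|\partial_x^jP_N|\leq C_{E,j},\qquad|\partial_v^jP_N|\leq C_{E,j}|\theta|\quad(j\geq2).
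\]
Integrating by parts either in $x$ or in $v$, and taking the geometric mean of the two bounds, we obtain
\[
|\mathcal I_N|\leq C_{E,j}\langle\xi\rangle^{-j}\langle\theta\xi\rangle^{-j}\qquad\text{for all }j.
\]
For large $j$, the function $|\xi|^{2-\alpha}\langle\xi\rangle^{-j}\langle\theta\xi\rangle^{-j}$ is integrable in $(\theta,\xi)$, because $\alpha<\frac{d+3}2\leq d+1$. We apply the dominated convergence theorem, viewing the lattice sums as integrals of step functions in the periodic case. The limit is
\[
c_0=(2\pi)^{-d}\int_\R\int_{\R^d}|\xi|^{2-\alpha}\widehat\psi(\xi)\widehat\mu(\theta\xi)\,d\xi\,d\theta,
\]
which is positive and does not depend on $E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Strain}]
Let $J$ be a large integer and $a=\delta/J$. Starting from $g=0$, we construct for $j=0,\dots,J$ an even smooth solution $g$ on $[0,1]$ such that
\begin{equation}\label{induction}
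\norm{g(0)}_{B^{s_*}_1}\leq C_1ja,\qquad\norm{g(0)}_{H^{s_*}}^2\leq C_2ja^2,\qquad\ell(\rho[g])\geq\tfrac12c_0ja.
\end{equation}
The constants below do not depend on $\delta$, $J$ or $j$. We take $\delta_0$ so small that $C_1\delta_0<K_0$. By Proposition \ref{Exist}, any datum of norm at most $C_1\delta$ in $B^{s_*}_1$ then has a solution on $[0,1]$, of size $O(\delta)$ in $X^{s_*}_1$. Its field is $O(\delta)$ in $L^2_TW^{1,\infty}_x$, and so is at most $A_0$ after decreasing $\delta_0$.

Suppose that $g$ satisfies \eqref{induction} with $j<J$. Let $E$ be its field and let $H^N$ be given by Lemma \ref{Block}. This function is even and compactly supported. Let $\tilde g$ be the solution with initial value $g(0)+aH^N(0)$, where $N$ is large. The first bound in \eqref{induction} holds for $\tilde g$ at rank $j+1$. So does the second, for a suitable $C_2$, because $H^N(0)$ is $O(C_1)$ in $H^{s_*}$ and
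\[
|\langle g(0),H^N(0)\rangle_{H^{s_*}}|\lesssim\norm{g(0)}_{H^{2s_*-\sigma_0}}N^{\sigma_0-s_*}\longrightarrow0.
\]
For the third, let $u=\tilde g-g-aH^N$. It satisfies
\[
\cL_Eu=-\sE(\rho[u]+a\rho[H^N])\cdot D\tilde g,\qquad u(0)=0,
\]
and $\norm{\tilde g}_{Z^{s_*}}\lesssim\delta$. Proposition \ref{Apriori}(ii), Lemma \ref{Dens} and \eqref{blocknorm} give
\[
\norm{u}_{X^{\sigma_0}_2}\lesssim\delta aN^{\sigma_0-s_*}.
\]
On the other hand, \eqref{unif} and \eqref{blocknorm} give, for large $N$,
\[
\norm{u}_{X^{\sigma_1}_2}\lesssim\norm{g(0)}_{H^{\sigma_1}}+aN\lesssim aN.
\]
Write $s_*=\theta\sigma_0+(1-\theta)\sigma_1$. By \eqref{interp} and \eqref{ell}, $|\ell(\rho[u])|\lesssim\delta^\theta a$. If $\delta_0$ is small and $N$ is large, it follows that
\[
\ell(\rho[\tilde g])=\ell(\rho[g])+a\,\ell(\rho[H^N])+\ell(\rho[u])\geq\ell(\rho[g])+\tfrac12c_0a.
\]
This completes the induction.

At rank $J$ we have $\ell(\rho[g])\geq c_0\delta/2$. By \eqref{unif}, $\sup_t\norm{g(t)}_{H^{s_*}}\lesssim\delta J^{-1/2}$, which is at most $\varepsilon'$ for large $J$. If $\alpha<d$, each $H^N(0)$ is non-negative and is positive at the origin.
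\end{proof}

\subsection{Proof of Theorem \ref{IP} for $s\geq\frac32-\alpha$}\label{packet}

\emph{Step 1: a large deformation.} Let $f$ be given by Proposition \ref{Strain}. Choose a vector $e$ of the canonical basis such that
\[
\Big|\int_0^1e\cdot\nabla E(t,0)e\,dt\Big|\geq c\delta/d,
\]
and let $\phi(t,x,v)=e\cdot V_{0,t}(x,v)$. We differentiate the equation $\cT_E\phi=0$ at the origin. The vectors $\xi(t)=\nabla_x\phi(t,0,0)$ and $\eta(t)=\nabla_v\phi(t,0,0)$ satisfy
\[
\dot\xi=-(\nabla E(t,0))^{\top}\eta,\qquad\dot\eta=-\xi,\qquad\xi(0)=0,\quad\eta(0)=e.
\]
Hence $\eta=e+O(\delta)$ and $|e\cdot\xi(1)|\geq c\delta/d-O(\delta^2)$. We fix $\delta$ small once and for all, so that $|\eta|\geq1/2$ on $[0,1]$ and $|\xi(1)|\geq c_1$, with $c_1>0$ independent of $\varepsilon'$.

For $\tau\in(0,1)$, the function $\tau^{d-2}f(t/\tau,x,\tau v)$ is a solution on $[0,\tau]$. Its phase is $\tau^{-1}\phi(t/\tau,x,\tau v)$. From now on $f$, $E$, $\Phi$ and $\phi$ refer to this rescaled solution. Once $\tau$ is given, we choose $\varepsilon'$ small enough to have
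\begin{equation}\label{background}
\sup_{[0,\tau]}\norm{f}_{\cH^s_r}\leq\frac\varepsilon2,\qquad|\nabla_v\phi(t,0,0)|\geq\frac12,\qquad\Gamma:=|\nabla_{x,v}\phi(\tau,0,0)|\geq\frac{c_1}\tau.
\end{equation}

\emph{Step 2: the packet.} Let $\zeta\in\mathcal C^\infty_c$ be supported very close to the origin. On the support of $\zeta\circ\Phi_{0,t}$ we may assume that $|v|\leq1$ and $|\nabla_v\phi|\geq1/4$ for all $t\leq\tau$, and that $\Gamma/2\leq|\nabla_{x,v}\phi|\leq2\Gamma$ at $t=\tau$. For large $\lambda$, set
\[
W^\lambda(t)=\lambda^{-s}\jv^r\,(\zeta\circ\Phi_{0,t})\cos(\lambda\phi(t)).
\]
Then $\cL_EW^\lambda=0$. For each integer $j\geq0$ and for $\lambda$ large, direct differentiation gives
\[
\norm{W^\lambda(0)}_{H^j}\approx\lambda^{j-s}\norm{\zeta}_{L^2},\qquad\norm{W^\lambda(\tau)}_{H^j}\approx\lambda^{j-s}\Gamma^j\norm{\zeta}_{L^2},
\]
with constants depending only on $j$, $r$ and $d$. Sobolev norms are logarithmically convex in their index, so these two-sided bounds also hold for $j=s$. We normalize $\norm{\zeta}_{L^2}$ to be a small fixed multiple of $\varepsilon$. If $\tau\in(0,\varepsilon)$ was chosen small enough in terms of $\varepsilon$, then by \eqref{background}, for all large $\lambda$,
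\begin{equation}\label{inflate}
\norm{W^\lambda(0)}_{H^s}\leq\frac\varepsilon2,\qquad\norm{W^\lambda(\tau)}_{H^s}\geq\frac1\varepsilon+\varepsilon+1.
\end{equation}

In the rest of the proof, constants may depend on everything except $\lambda$. Since $\nabla_v\phi$ does not vanish on the support of $W^\lambda$, integration by parts in $v$ gives
\begin{equation}\label{nodensity}
\norm{\rho[W^\lambda]}_{L^\infty([0,\tau],H^j_x)}\lesssim\lambda^{-j}\qquad\text{for all }j.
\end{equation}
The exponent $\beta=s$ is admissible. The derivatives of order $j$ of $W^\lambda$ are $O(\lambda^{j-s})$ and are supported in a fixed compact set. Taking $j>s$, we get
\begin{equation}\label{Zpacket}
\norm{W^\lambda}_{Z^s}\lesssim\sum_L(L/\lambda)^s\min(1,\lambda/L)^j\lesssim1.
\end{equation}

\emph{Step 3: the nonlinear solution.} Let $g=\jv^rf$, and let $\tilde g$ be the maximal smooth solution with initial value $g(0)+W^\lambda(0)$. Put $u=\tilde g-g-W^\lambda$ and $m=s_*+1$. Let $[0,T]\subset[0,\tau]$ be an interval on which $\tilde g$ exists and $\norm{u}_{H^m}\leq1$. On this interval, the field of $\tilde g$ is bounded in $W^{1,\infty}_x$ by \eqref{field} and \eqref{nodensity}, and $\tilde g$ is bounded in $Z^s$ by \eqref{Zemb} and \eqref{Zpacket}. Both bounds are uniform in $\lambda$. Proposition \ref{Apriori}(i), applied to $\tilde g$, thus gives
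\[
\norm{u}_{L^\infty_TH^{m+1}}\lesssim\lambda^{m+1}.
\]
Moreover $\cL_Eu=-\sE(\rho[u]+\rho[W^\lambda])\cdot D\tilde g$ and $u(0)=0$. Fix $\sigma\in(-1,\min(1,s-1))$. Proposition \ref{Apriori}(ii) and \eqref{nodensity} give
\[
\norm{u}_{L^\infty_TH^\sigma}\lesssim\lambda^{-j}\qquad\text{for all }j.
\]
By interpolation, $\norm{u}_{L^\infty_TH^m}\leq1/2$ for large $\lambda$, independently of $T$. By Theorem \ref{MT}, $\tilde g$ can be continued as long as it stays bounded in $H^m$. A continuity argument therefore shows that $\tilde g$ exists on $[0,\tau]$, with $\norm{u(\tau)}_{H^s}\leq1$.

In view of \eqref{background} and \eqref{inflate}, $\jv^{-r}\tilde g$ is the required solution. If $\alpha<d$, we take $\zeta$ supported in the set where $f^0>0$. The initial value is then non-negative for large $\lambda$, because $s>0$. \qed

\subsection{Growing modes and end of the proofs}

Here $\Omega=\T^d$ and $\widehat U$ is real and bounded. Let $\mu\in\mathcal C^\infty_c(\R^d)$ now denote an even non-negative equilibrium. For $k\in\mathbb Z^d\setminus\{0\}$, $e=k/|k|$ and $\lambda>0$, put
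\[
G(v)=\frac{i\widehat U(k)\,e\cdot\nabla\mu(v)}{\lambda+ie\cdot v},\qquad
\mathcal D_k(\lambda):=\int G\,dv=\widehat U(k)\int\mu(v)\frac{(e\cdot v)^2-\lambda^2}{((e\cdot v)^2+\lambda^2)^2}\,dv.
\]
If $\mathcal D_k(1)>1$, there is $\lambda>1$ with $\mathcal D_k(\lambda)=1$, because $\mathcal D_k(\lambda)\to0$ as $\lambda\to\infty$. For this $\lambda$, the function $y=e^{\lambda|k|t}G$ solves the linearized equation
\begin{equation}\label{linearized}
\partial_ty+ik\cdot v\,y-i\widehat U(k)\,k\cdot\nabla\mu\int y\,dv=0.
\end{equation}
If $\widehat U(k)\neq0$, the condition $\mathcal D_k(1)>1$ is met by a large multiple of any non-zero $\mu$ supported in $\{|e\cdot v|>1\}$ when $\widehat U(k)>0$, or in $\{|e\cdot v|<1\}$ when $\widehat U(k)<0$. We fix $\nu\in\mathcal C^\infty_c(\R^d)$ with $\nu\geq2|G|$, and consider the non-negative data
\begin{equation}\label{modedata}
f^{0,h}=\mu+h\big(2\operatorname{Re}(e^{ik\cdot x}G)+\nu\big),\qquad h>0.
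\end{equation}

\begin{lemma}\label{Mode}
Let $T>0$ be arbitrary. Suppose that for small $h$ there are solutions $f^h$ on $[0,T]$ with data \eqref{modedata} such that $\norm{f^h-\mu}_{L^\infty_T\cH^{1/2}_r}=O(h)$. Let $y^h(t,v)$ be the coefficient of $e^{ik\cdot x}$ in $f^h$. Then, as $h\to0$,
\[
h^{-1}y^h(t)\longrightarrow e^{\lambda|k|t}G\qquad\text{in }\jv^{-r}H^{-1}(\R^d),\text{ uniformly on }[0,T].
\]
\end{lemma}
\begin{proof}
The field $E^h$ is $O(h)$ in $L^\infty_TH_x^{-1/2}$. By the Cauchy--Schwarz inequality, the coefficient of $e^{ik\cdot x}$ in $E^h(f^h-\mu)$ is $O(h^2)$ in $\jv^{-r}L^2(\R^d)$. So $h^{-1}y^h$ solves \eqref{linearized}, with initial value $G$ and with a source of size $O(h)$ in $\jv^{-r}H^{-1}$. Multiplication by $e^{-itk\cdot v}$ is a strongly continuous group on this space, and the last term of \eqref{linearized} is a bounded operator on it. The result follows from Duhamel's formula and Gronwall's lemma.
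\end{proof}

\begin{proof}[Proof of Proposition \ref{Nec}]
There is a sequence $|k_n|\to\infty$ along which $k_n/|k_n|$ converges and $\widehat U(k_n)$ has a non-zero limit. We choose $\mu$ as above for the limiting values. Then $\mathcal D_{k_n}(1)>1$ for large $n$. The corresponding functions $G$ are bounded in $\mathcal C^\infty_c$, so one $\nu$ serves for all of them, and $\norm{f^{0,h}-\mu}_{\cH^s_r}\lesssim h|k_n|^s$. Suppose that the statement in the proposition were true. Since $\int G\,dv=1$ and $\lambda>1$, Lemma \ref{Mode} would give $e^{|k_n|T}\lesssim|k_n|^s$, which is false for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IP} for $0<s<\frac32-\alpha$]
In this range $\Omega=\T^d$. We first consider \eqref{Riesz} in dimension one, with $k=1$ and $\mu$, $G$, $\nu$ as above. Let $T$ be large. The symbol satisfies (A) with exponent $0$, so Theorem \ref{MT} applies in $\cH^3_r$ with $\sigma=1/2$. Using it finitely many times near the equilibrium $\mu$, we find that for small $h$ the solution $F$ with initial value \eqref{modedata} is smooth on $[0,T]$ and satisfies the hypothesis of Lemma \ref{Mode}. We can therefore fix $h\leq1$ such that
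\[
\norm{y^h(T)}_{L^2}\geq c\,he^T,
\]
with $c>0$ independent of $T$.

Write $v=(v_1,v')$, and let $\nu'\in\mathcal C^\infty_c(\R^{d-1})$ be non-negative with integral $1$ (for $d=1$ this factor is omitted). For every integer $N\geq1$ and every $w>0$,
\[
f(t,x,v)=wN^\alpha F(Nwt,Nx_1,v_1/w)\,\nu'(v')
\]
is a non-negative smooth solution of \eqref{Riesz} on $[0,\tau]$, where $\tau=T/(Nw)$. Define $w$ by
\[
h\,w^{3/2}N^{\alpha+s}=e^{-T/2}.
\]
As $N\to\infty$ we have $w\to0$. We also have $Nw\to\infty$, because $\alpha+s<3/2$, and so $\tau\to0$. For large $N$, with constants independent of $T$ and $h$,
\begin{gather*}
\norm{f^0}_{\cH^s_r}\lesssim w^{3/2}N^\alpha\big(w^{-s}+hN^s\big)=e^{-T/2}\big(h^{-1}(Nw)^{-s}+1\big),\\
\norm{f(\tau)}_{\cH^s_r}\gtrsim w^{3/2}N^{\alpha+s}\norm{y^h(T)}_{L^2}\gtrsim e^{T/2}.
\end{gather*}
It suffices to take $T$ large, and then $N$ large.
\end{proof}

\end{document}
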